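\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cU}{\mathcal U}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cc}{\mathsf c}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\BdR}{B_{\mathrm{dR}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
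\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\val}{val}

\title{Heights and conductors in isogeny classes of motives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lin proved that, under the adelic Mumford--Tate conjecture and two assumptions on Hodge classes, the Kato--Koshikawa height takes finitely many values below any given bound on the geometric isogeny class of a motive. We give a short proof of this theorem. It rests on one inequality, valid at every prime, which also shows that the height grows at least logarithmically in a conductor attached to the integral structure.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A central step in Faltings' proof of the Mordell conjecture \cite{Fal} is to control the height of an abelian variety under isogenies defined over a fixed number field. Over $\Qbar$ an isogeny class is infinite, and one expects the height to tend to infinity on it. For elliptic curves this follows from work of Nakkajima--Taguchi \cite{NT} in the CM case and of Szpiro--Ullmo \cite{SU} otherwise. Mocz conjectured it for all abelian varieties and studied those with complex multiplication \cite{Moc}. Kisin and Mocz \cite{KM} deduced it from the Mumford--Tate conjecture.

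Kato \cite{Kat} and Koshikawa \cite{Kos} extended the Faltings height to pure motives equipped with a Galois-stable lattice in the adelic \'etale realization. Following Lin \cite{Lin}, we call these \emph{Koshikawa motives}. The geometric isogeny class $\mathscr I(M)_{\Qbar}$ of $M$ is obtained by varying the lattice and enlarging the base field as needed. Koshikawa showed that only finitely many heights occur if the base field is kept fixed. Our purpose is to give a short proof of the main theorem of \cite{Lin}, in which the field may vary.

\begin{thmintro}[{\cite[Theorem B]{Lin}}]\label{thmA}
Let $M$ be an everywhere semistable Koshikawa motive over a number field $F$. Suppose that $M$ satisfies the adelic Mumford--Tate conjecture and that its Hodge classes are absolute Hodge and de Rham (see \S\ref{sec:assumptions}). Then for every real number $c$, the set
\[
\{\,h(M') \mid M'\in\mathscr I(M)_{\Qbar},\ h(M')<c\,\}
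\]
is finite.
\end{thmintro}

The proof gives a rate of growth. Let $V$ be the Betti realization of $M$ and $G$ its Mumford--Tate group. The members of the isogeny class are the motives $M_L$ attached to lattices $L\subset V$, and we write $M=M_T$. Let $R_\Q\subset\End(V)$ be the algebra spanned by $G(\Q)$, and put $R=R_\Q\cap\End(T)$. The \emph{conductor} $f(L)$ is the least positive integer $f$ with $fRL\subset L$.

\begin{thmintro}\label{thmB}
Under the same hypotheses, there are constants $\kappa>0$ and $c_0$ such that every lattice $L\subset V$ satisfies
\[
h(M_L)\ge \kappa\log f(L)-c_0 .
\]
\end{thmintro}

For an elliptic curve with complex multiplication by a maximal order, $f(L)$ is the conductor of the endomorphism ring of the isogenous curve.

\subsection{Proof outline}
The difference $h(M_L)-h(M)$ is a sum of local terms $\delta_p(L)\log p$. We prove that
\begin{equation}\label{eq:main}
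\delta_p(L)\ge \kappa\val_p f(L)-c'_p,\qquad\text{with $c'_p=0$ for almost all $p$.}
\end{equation}
Summing gives Theorem \ref{thmB}. Lattices of bounded conductor are all defined over one number field. This bounds the denominators of the $\delta_p(L)$ and yields Theorem \ref{thmA}.

\subsubsection{From heights to flags}
Each embedding $\iota\colon\Qbar\to\Qbar_p$ gives a Hodge--Tate flag $W^\iota$. Up to an error which is independent of $L$ and tends to $0$ as $p\to\infty$, the term $\delta_p(L)$ is at least the average over $\iota$ of an elementary quantity $\beta_L(W^\iota)$, obtained by intersecting $L$ with the flag. The integral Hodge filtration may be far from saturated over ramified fields. We never have to estimate this defect, because it enters the comparison with the favorable sign.

\subsubsection{From flags to conductors}
If $W$ and $W'$ are opposite flags, then $\beta_L(W)+\beta_L(W')$ bounds the denominators on $L$ of the projectors that they define. We find a finite list of opposite pairs of Hodge--Tate flags, independent of $L$, whose projectors generate the algebra spanned by $G$. The sum of $\beta_L$ over the list therefore bounds $\val_p f(L)$. The conductor is Galois invariant, so this bound survives averaging over the Galois group.

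\subsection{Relation to earlier work}
Three ideas are taken from Kisin--Mocz, whose argument we know through its presentation and extension in \cite{Lin}: writing the height change as a Galois average, pairing complex conjugate embeddings by Hodge symmetry, and generating $G$ by conjugates of the Hodge cocharacter. Lemma \ref{lem:conj} is a form of the standard comparison of the Hodge and conjugate filtrations; see \cite[\S2]{GL}. Comparisons of de Rham and Hodge--Tate lattices with an error of order $1/(p-1)$ occur in \cite{Far} for $p$-divisible groups and in \cite[\S7]{PST} for crystalline representations. A denominator similar to $f(L)$ is used as a height on Hecke orbits in \cite{RY}.

The contribution here is the one-sided comparison for arbitrary lattices, combined with the use of projectors. The proof in \cite{Lin} has two separate parts. One constructs Breuil--Kisin--Fargues modules for submodules of lower rank and studies limits of slopes. The other uses the estimates of Kisin--Mocz for torsion Breuil--Kisin modules of Fontaine--Laffaille type. Both end with Koshikawa's finiteness theorem over a fixed field. None of these results is used below. From integral $p$-adic Hodge theory we need only the construction of the height and the inclusions in Theorem \ref{thm:liu}.

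\subsection{Organization of the paper}
After fixing notation in \S\ref{sec:notation}, we relate the de Rham lattice to the Hodge--Tate flag in \S\ref{sec:BK}. Section \ref{sec:heights} recalls the height and bounds its change under isogeny. Section \ref{sec:assumptions} states the hypotheses and draws the consequences we need. Section \ref{sec:main} proves \eqref{eq:main} and both theorems.

\section{Notation}\label{sec:notation}

\subsection{Fields and Galois groups}
\begin{itemize}
\item Number fields lie in $\Qbar\subset\C$, and $\Gal_F=\Gal(\Qbar/F)$. Complex conjugation is $\cc\in\Gal_\Q$.
\item $\Omega_p$ is the set of embeddings $\Qbar\to\Qbar_p$. It is a right $\Gal_\Q$-torsor, with invariant probability measure $d\iota$.
\item $C$ is the completion of $\Qbar_p$, with $\val_p(p)=1$. For a lattice $L$ over $\Z$ or $\Z_p$ we put $L_\cO=L\otimes\cO_C$.
\end{itemize}

\subsection{Period rings}
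In Fontaine's ring $\Ainf$, put $\mu=[\varepsilon]-1$, $\eta=\varphi^{-1}(\mu)$ and $\xi=\mu/\eta$. Then $\xi$ generates the kernel of $\theta\colon\Ainf\to\cO_C$. The element $\varpi=\theta(\eta)=\zeta_p-1$ has valuation $1/(p-1)$, so $\eta$ is a unit in $\BdR^+$. Since $\Ainf/\xi$ injects into $\BdR^+/\xi$, we have
\begin{equation}\label{eq:Ainf}
\Ainf[1/\xi]\cap\BdR^+=\Ainf .
\end{equation}

\subsection{Lattices and determinants}
A lattice in a $C$-vector space is a finitely generated $\cO_C$-submodule which spans it. It is free, and it meets every subspace in a direct summand. For two lattices in the same space, put $[H:H']=\val_p\det g$, where $gH=H'$. This index is additive, and it is nonnegative if $H'\subset H$.

Let $Q$ be a finitely presented module over $\cO_C$ or over a Dedekind domain. We set $\det Q=I^{-1}\det(Q/Q_{\mathrm{tor}})$, where the ideal $I$ is the product of the elementary divisors of $Q_{\mathrm{tor}}$. For finite free $\cO_C$-modules $H'\subset H$, the Smith normal form gives
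\begin{equation}\label{eq:det}
\det(H/H')=\det H\otimes(\det H')^{-1}.
\end{equation}

\section{Breuil--Kisin modules}\label{sec:BK}

In this section $K/\Q_p$ is finite and $V$ is a semistable representation of $\Gal(\Qbar_p/K)$. Let $D=D_\dR(V)$, and choose $a\le0\le b$ with $\gr^rD=0$ for $r\notin[a,b]$. The space $V\otimes\BdR=D\otimes_K\BdR$ contains the two $\BdR^+$-lattices
\begin{equation}\label{eq:twolattices}
\Xi=D\otimes_K\BdR^+,\qquad
\Lambda=V\otimes\BdR^+=\sum_r\xi^{-r}\Fil^rD\otimes_K\BdR^+ .
\end{equation}

\subsection{The filtered de Rham lattice}
Let $L\subset V$ be a Galois-stable lattice, and suppose first that $a=0$. Let $K_0$ be the maximal unramified subfield of $K$, and let $\pi$ be a uniformizer of $K$ with Eisenstein polynomial $E$. Embed $\fS=\cO_{K_0}[[u]]$ in $\Ainf$ by $u\mapsto[\pi^\flat]$. This map is flat \cite[Lemma 4.30]{BMS} and sends $E$ to a unit multiple of $\xi$.

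Kisin \cite{Kis} attaches to $L$ a finite free $\fS$-module $\fM$ with an injective Frobenius $\varphi^*\fM\to\fM$; we use the covariant convention. The quotient $D(L)=\varphi^*\fM/E\varphi^*\fM$ is an $\cO_K$-lattice in $D$. One defines $\Fil^rD(L)$ as the image of $\varphi^*\fM\cap E^r\fM$. It spans $\Fil^rD$, but need not be saturated in $D(L)$. The filtered lattice is independent of choices and commutes with finite extension of $K$. See \cite{Liu} and \cite[\S2.6]{Kos}.

\begin{theorem}[{\cite[Theorem 2.1.1(2), \S2.3, \S3.1]{Liu}; see also \cite[\S2.5]{Kos}}]\label{thm:liu}
Suppose that $a=0$, and put $N=\varphi^*\fM\otimes_\fS\Ainf$ and $P=L\otimes\Ainf$. There is a Frobenius-equivariant embedding of $N$ in $P$ with $\mu^bP\subset N\subset P$. It identifies $N\otimes\BdR^+$ with $\Xi$, and $N/\xi N\subset\Xi/\xi\Xi$ with $D(L)\otimes\cO_C\subset D\otimes_KC$.
\end{theorem}

Liu writes $\varphi(\mathfrak t)$ for a unit multiple of $\mu$. He states the compatibility using a basis of $D_{\mathrm{st}}(V)$ reduced modulo $\log[\pi^\flat]$. Over $\BdR^+$ this reduction changes the basis by a matrix congruent to $1$ modulo $\xi$, because $\log([\pi^\flat]/\pi)\in\xi\BdR^+$. This gives the formulation above.

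The filtration can be read off from $N$. Frobenius equivariance identifies $N_0=\fM\otimes_\fS\Ainf$ with $\varphi^{-1}(N)\subset P$, compatibly with the inclusion $N\subset N_0$. Thus $\eta^bP\subset N_0\subset P$, and a basis of $N_0$ is a basis of $\Lambda$. By flatness and \eqref{eq:Ainf}, the base change of $\varphi^*\fM\cap E^r\fM$ to $\Ainf$ is $N\cap\xi^rN_0=N\cap\xi^r\Lambda$.

For general $a$, the filtered lattice $D(L)$ is defined by a Tate twist. We let $N$ be $\mu^a$ times the module attached to $L(a)$, trivializing $\Z_p(1)$ by $\varepsilon$. Since $\log[\varepsilon]/\mu\equiv1\pmod\xi$, we still have $N\otimes\BdR^+=\Xi$ and $N/\xi N=D(L)\otimes\cO_C$. In all cases,
\begin{equation}\label{eq:N}
\mu^bP\subset N\subset\mu^aP,\qquad
\Fil^rD(L)\otimes\cO_C=\text{the image of }N^r:=N\cap\xi^r\Lambda .
\end{equation}

\subsection{The Hodge--Tate flag}
Let $W_r$ be the image of $\xi^{-r}\Xi\cap\Lambda$ in $\Lambda/\xi\Lambda=V_C$. By \eqref{eq:twolattices},
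\[
0=W_{a-1}\subset W_a\subset\dots\subset W_b=V_C .
\]
We call a chain of this form a \emph{flag}, and this one the \emph{Hodge--Tate flag}. It does not involve $L$, and it is unchanged by a finite extension of $K$.

\begin{lemma}\label{lem:conj}
There are lattices $H_r=H_r(L)$ in $W_r$, increasing with $r$, such that
\[
\gr^rD(L)\otimes\cO_C\cong H_r/H_{r-1}
\qquad\text{and}\qquad
\varpi^bL_\cO\subset H_b\subset\varpi^aL_\cO .
\]
The induced isomorphisms $\gr^rD\otimes_KC\cong W_r/W_{r-1}$ are independent of $L$.
\end{lemma}

\begin{proof}
Let $H_r\subset W_r$ be the image of $\xi^{-r}N^r=\xi^{-r}N\cap\Lambda$. The surjection $\xi^{-r}\colon N^r\to H_r$ has kernel $N^{r+1}$ and maps $\xi N^{r-1}$ onto $H_{r-1}$. The surjection $N^r\to\Fil^rD(L)\otimes\cO_C$ has kernel $N^r\cap\xi N=\xi N^{r-1}$ and maps $N^{r+1}$ onto the next step of the filtration. Hence
\[
\gr^rD(L)\otimes\cO_C\cong N^r/(N^{r+1}+\xi N^{r-1})\cong H_r/H_{r-1}.
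\]
The same computation with $\Xi$ in place of $N$ gives compatible isomorphisms $\gr^rD\otimes_KC\cong W_r/W_{r-1}$, which do not involve $L$. By induction on $r$, the module $H_r$ is finitely generated and spans $W_r$. Finally, \eqref{eq:N} and \eqref{eq:Ainf} give
\[
\eta^bP\subset\xi^{-b}N\cap\Lambda\subset\eta^aP[1/\xi]\cap\Lambda=\eta^aP,
\]
and we take images in $V_C$.
\end{proof}

\section{Heights on motives}\label{sec:heights}

\subsection{Motives and lattices}
From now on $M$ is an everywhere semistable Koshikawa motive over $F\subset\C$, of weight $w$ and rank $n\ge1$. Let $V$ be its Betti realization, a polarizable rational Hodge structure, and let $D$ be its de Rham realization. Choose $a\le0\le b$ with
\[
a+b=w,\qquad \gr^rD=0\quad\text{for }r\notin[a,b].
\]
The \'etale realization is a continuous representation $\rho=(\rho_p)$ of $\Gal_F$ on $V\otimes\mathbb A_f$. We identify $\Z$-lattices $L\subset V$ with $\hat\Z$-lattices in $V\otimes\mathbb A_f$, and write $L_p=L\otimes\Z_p$. Then $\Gal_F$ acts on the set of lattices with open stabilizers, and it fixes the lattice $T$ of $M$. A lattice $L$ fixed by $\Gal_{F'}$ defines a Koshikawa motive $M_L$ over $F'$. Every member of $\mathscr I(M)_{\Qbar}$ has this form.

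An embedding $\iota\in\Omega_p$ makes $V\otimes\Q_p$ a local Galois representation, through $g\mapsto\rho_p(\iota^{-1}g\iota)$. Let $W^\iota$ be its Hodge--Tate flag. Replacing $\iota$ by $\iota\sigma$ conjugates this representation, so
\begin{equation}\label{eq:equivariance}
W^{\iota\sigma}=\rho_p(\sigma)^{-1}W^\iota\qquad(\sigma\in\Gal_F).
\end{equation}

\subsection{The Kato--Koshikawa height}
We recall the construction from \cite[\S4]{Kos} and \cite[\S4]{Lin}. Suppose that $\Gal_{F'}$ fixes $L$. The local lattices of \S\ref{sec:BK} are the completions of a filtered $\cO_{F'}$-lattice $D(L)\subset D\otimes_FF'$. In particular, their graded pieces are torsion-free at almost all places. Put
\[
\cL(L)=\bigotimes_r\bigl(\det\gr^rD(L)\bigr)^{\otimes r}.
\]
At each complex embedding of $F'$, Hodge symmetry identifies the tensor product of this line and its conjugate with the $w$th power of the determinant of the complexified Betti realization. The line is metrized so that a generator of the integral structure defined there by $L\otimes\hat\Z$ has norm $1$. The height is
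\[
h(M_L)=\widehat{\deg}\,\cL(L)\big/[F':\Q],
\]
and it is independent of $F'$ \cite[Proposition 4.8]{Kos}.

Our determinants include torsion, so the torsion of $\gr^r$ is counted with exponent $r$. This exponent is missing from the displayed torsion factor in \cite[\S4.3]{Lin}. It is present in the isogeny formula \cite[\S4.5]{Lin}, on which that paper rests.

Replacing $T$ by a sublattice of index $d$ multiplies each archimedean norm by $d^{-w/2}$. Write $\cL_\iota(L)=\cL(L)\otimes_{\cO_{F'},\iota}\cO_C$. The definition of the Arakelov degree then gives
\begin{equation}\label{eq:delta}
\begin{gathered}
h(M_L)-h(M)=\sum_p\delta_p(L)\log p,\\
\delta_p(L):=\int_{\Omega_p}[\cL_\iota(L):\cL_\iota(T)]\,d\iota-\frac w2\,[L_\cO:T_\cO].
\end{gathered}
\end{equation}
The number $\delta_p(L)$ depends only on $L_p$, and it vanishes if $L_p=T_p$. If $\Gal_{F'}$ stabilizes $L_p$, then $[F':\Q]$ times the integral is a sum of integers, one for each place $v\mid p$ of $F'$: the base $p$ logarithm of the relative index of two $\cO_{F'_v}$-lattices. Thus
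\begin{equation}\label{eq:integrality}
2[F':\Q]\,\delta_p(L)\in\Z\qquad\text{if $\Gal_{F'}$ stabilizes $L_p$.}
\end{equation}

\subsection{A lower bound for the height change}
For a subspace $X$ and a flag $W$ in $V_C$, define
\[
d_L(X)=[X\cap L_\cO:X\cap T_\cO],\qquad
\beta_L(W)=\sum_{r=a}^{b-1}\Bigl(\tfrac12d_L(V_C)-d_L(W_r)\Bigr).
\]
Since $\Gal_F$ fixes $T$, equation \eqref{eq:equivariance} gives
\begin{equation}\label{eq:betaequiv}
\beta_L(W^{\iota\sigma})=\beta_{\sigma L}(W^\iota)\qquad(\sigma\in\Gal_F).
\end{equation}
In particular, $\beta_L(W^\iota)$ is a locally constant function of $\iota$.

\begin{prop}\label{prop:HT}
There are constants $c_p\ge0$, tending to $0$ as $p\to\infty$, such that for all $p$ and $L$,
\[
\delta_p(L)\ge\int_{\Omega_p}\beta_L(W^\iota)\,d\iota-c_p .
\]
\end{prop}

\begin{proof}
Fix $\iota$ and write $W=W^\iota$. By Lemma \ref{lem:conj}, equation \eqref{eq:det} and summation by parts,
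\begin{equation}\label{eq:parts}
[\cL_\iota(L):\cL_\iota(T)]=b\,[H_b(L):H_b(T)]-\sum_{r=a}^{b-1}[H_r(L):H_r(T)].
\end{equation}
Choose $\ell_p\ge0$, zero for almost all $p$, such that $p^{\ell_p}$ kills the $p$-primary torsion of every $\gr^rD(T)$. Then $p^{(b-a)\ell_p}$ kills the torsion submodule of $H_b(T)/H_r(T)$, which is $(W_r\cap H_b(T))/H_r(T)$. Together with the inclusions of Lemma \ref{lem:conj}, this gives
\[
H_r(L)\subset\varpi^a(W_r\cap L_\cO),\qquad
H_r(T)\supset p^{(b-a)\ell_p}\varpi^b(W_r\cap T_\cO).
\]
We also have $H_b(L)\supset\varpi^bL_\cO$ and $H_b(T)\subset\varpi^aT_\cO$. Therefore
\begin{align*}
[H_r(L):H_r(T)]&\le d_L(W_r)+n(b-a)\Bigl(\ell_p+\frac1{p-1}\Bigr),\\
[H_b(L):H_b(T)]&\ge d_L(V_C)-\frac{n(b-a)}{p-1}.
\end{align*}
Substitute these bounds in \eqref{eq:parts} and use $b-w/2=(b-a)/2$. Integrating over $\iota$ proves the claim with $c_p=n(b-a)^2\bigl(\ell_p+2/(p-1)\bigr)$.
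\end{proof}

\section{The Mumford--Tate group and the assumptions}\label{sec:assumptions}

The Mumford--Tate group $G\subset\GL(V)$ is the smallest $\Q$-subgroup whose complexification contains the image of the Hodge cocharacter. We normalize this cocharacter to act by $z^r$ on $V^{r,w-r}$. The group $G$ is connected and reductive, and it is the pointwise stabilizer of finitely many Hodge tensors $s_\alpha$ of type $(0,0)$ \cite[\S3]{Del}. Recall that the rational points of a connected linear $\Q$-group are Zariski dense \cite[Corollary 18.3]{Bor}. In particular, $G$ lies in the linear subspace of $\End(V)$ defined by $R_\Q$.

\subsection{The adelic Mumford--Tate conjecture}
We use the form given in \cite[\S5.2]{Lin}, which does not require Hodge maximality. The isogeny is specified there, but any isogeny will do for us.

\begin{itemize}
\item[(MT)] There is a central isogeny $G'\to G$ of connected $\Q$-groups such that, after a finite extension of $F$, the group $\rho(\Gal_F)$ is an open subgroup of the image of $G'(\hat\Z)$ in $G(\mathbb A_f)$.
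\end{itemize}

Here $G'(\hat\Z)=\prod_pG'(\Z_p)$ refers to an integral model of $G'$. Extending $F$ does not affect the theorems. So we make this extension, and we also take $F$ to be Galois over $\Q$. Put $\Gamma_p=\rho_p(\Gal_F)$, and let $\Delta\subset G(\Q)$ be the image of $G'(\Q)$.

\begin{lemma}\label{lem:density}
Assume \textup{(MT)}.
\begin{enumerate}
\item The groups $\Delta$ and $\Gamma_p$ are Zariski dense in $G$ and $G_{\Q_p}$, respectively.
\item Each element of $\Delta$ lies in $\Gamma_p$ for almost all $p$.
\item For $\sigma\in\Gal_F$, we have $\rho(\sigma)\in(R\otimes\hat\Z)^\times$ and $f(\sigma L)=f(L)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By openness, $\Gamma_p$ contains the image of an open subgroup of $G'(\Z_p)$, and for almost all $p$ it contains the image of $G'(\Z_p)$. Such open subgroups are Zariski dense in $G'$, as is $G'(\Q)$, and a rational point is integral at almost all primes. This gives (1) and (2). The elements $\rho(\sigma)^{\pm1}$ lie in $G(\mathbb A_f)$ and preserve $T\otimes\hat\Z$, so they lie in $R\otimes\hat\Z$. Conjugation by $\rho(\sigma)$ therefore preserves this ring, which gives (3).
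\end{proof}

\subsection{Hodge cocharacters}
Choose a cocharacter $\chi$ of $G_{\Qbar}$ which is $G(\C)$-conjugate to the Hodge cocharacter. Suppose that $\nu$ is a cocharacter whose weights on $V$ lie in $[a,b]$. Let $e_r(\nu)$ be the projector onto the sum of its weight spaces of weight at most $r$, along the other weight spaces. Let $W(\nu)$ be the flag formed by the images of these projectors, and put $\nu^*(z)=z^w\nu(z)^{-1}$.

Hodge symmetry says that the complex conjugate $\cc\chi$ is conjugate to $\chi^*$ under $G(\C)$. Both are defined over $\Qbar$, so they are conjugate under $G(\Qbar)$.

\begin{lemma}\label{lem:generate}
Let $\nu$ range over the $G(\Qbar)$-conjugates of the cocharacters $\tau\chi$, for $\tau\in\Gal_\Q$. Then the $e_r(\nu)$ generate $R\otimes\Qbar$ as a unital $\Qbar$-algebra.
\end{lemma}

\begin{proof}
The closed subgroup generated by the images of these $\nu$ is normal in $G$ and defined over $\Q$. Over $\C$ it contains the image of the Hodge cocharacter, so it equals $G$. For each $\nu$, the $e_r(\nu)$ have the same linear span as the values $\nu(z)$. The algebra generated by all the projectors is Zariski closed, so it is the linear span of $G(\Qbar)$.
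\end{proof}

\subsection{Absolute Hodge and de Rham classes}
We use the hypothesis on Hodge classes only in the following form. The first assertion holds for absolute Hodge classes \cite[Proposition 2.9]{Del}. The second is the definition of a de Rham class; see \cite{Bla} and \cite[\S5.4]{Lin}.

\begin{itemize}
\item[(dR)] The Betti--de Rham comparison sends the $s_\alpha$ to tensors $s_{\alpha,\dR}$ on $D\otimes_F\Qbar$. For all $p$ and all $\iota\in\Omega_p$, the comparison $V\otimes\BdR\cong D\otimes_{F,\iota}\BdR$ sends $s_\alpha$ to $\iota(s_{\alpha,\dR})$.
\end{itemize}

\begin{lemma}\label{lem:position}
Assume \textup{(dR)}. For every $\iota\in\Omega_p$,
\[
W^\iota\in G(C)\,W(\iota\chi),\qquad W^{\iota\cc}\in G(C)\,W(\iota\chi^*).
\]
\end{lemma}

\begin{proof}
Consider the isomorphisms from $V\otimes\Qbar$ to $D\otimes_F\Qbar$ which send each $s_\alpha$ to $s_{\alpha,\dR}$ and, for every $r$, send the part of $\chi$-weight at least $r$ onto $\Fil^r$. They are the points of a $\Qbar$-variety. The Betti--de Rham comparison, adjusted by an element of $G(\C)$, is a complex point of this variety. Hence there is a $\Qbar$-point.

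Extend scalars along $\iota\colon\Qbar\to\Qbar_p\subset\BdR^+$ and compose with the inverse of the $p$-adic comparison. By (dR) the result is an element $g\in G(\BdR)$. Put $\nu=\iota\chi$. By \eqref{eq:twolattices}, we have $g\Lambda=\Xi$ and $g\,\nu(\xi)^{-1}\Lambda=\Lambda$. Thus $g'=g\,\nu(\xi)^{-1}$ lies in $G(\BdR)\cap\GL(\Lambda)=G(\BdR^+)$, and $\Xi=g'\nu(\xi)\Lambda$. The definition of the Hodge--Tate flag now gives $W^\iota=\theta(g')W(\nu)$.

For the second assertion, apply the first to $\iota\cc$ and recall that $\cc\chi$ is conjugate to $\chi^*$.
\end{proof}

\section{Main result}\label{sec:main}

We assume (MT) and (dR) throughout this section.

\subsection{Opposite flags}
Two flags $W,W'$ are \emph{opposite} if the ambient space is $W_r\oplus W'_{w-1-r}$ for all $a\le r<b$. The \emph{projectors of the pair} are the projectors $e_r$ onto $W_r$ along $W'_{w-1-r}$. For example, $W(\nu)$ and $W(\nu^*)$ are opposite, with projectors $e_r(\nu)$.

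For a projector $e$ of $V_C$ with image $X$ and kernel $X'$, put
\[
i_L(e)=[L_\cO:(X\cap L_\cO)\oplus(X'\cap L_\cO)]\ge0 .
\]
The quotient of these two lattices is killed by any scalar of valuation at least $i_L(e)$. Hence
\begin{equation}\label{eq:denominator}
x\,eL_\cO\subset L_\cO\qquad\text{if }\val_p(x)\ge i_L(e).
\end{equation}
Additivity of the index gives $d_L(V_C)-d_L(X)-d_L(X')=i_L(e)-i_T(e)$. The map $r\mapsto w-1-r$ permutes $\{a,\dots,b-1\}$, so opposite flags satisfy
\begin{equation}\label{eq:opposite}
\beta_L(W)+\beta_L(W')=\sum_{r=a}^{b-1}\bigl(i_L(e_r)-i_T(e_r)\bigr).
\end{equation}

\subsection{Choosing the embeddings}
A \emph{short word} in a family of endomorphisms is a product of at most $n^2$ of them, with repetitions and the empty product allowed. Over a field, the short words span the algebra generated by the family. Indeed, the span of the words of length at most $k$ grows strictly with $k$ until it stabilizes.

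\begin{prop}\label{prop:embeddings}
There are an integer $m\ge1$ and integers $k_p\ge0$, zero for almost all $p$, with the following property. For each $p$ there exist $\iota_1,\iota'_1,\dots,\iota_m,\iota'_m\in\Omega_p$ such that:
\begin{enumerate}
\item every embedding $F\to\Qbar_p$ occurs equally often among their restrictions;
\item for each $j$ the flags $W^{\iota_j}$ and $W^{\iota'_j}$ are opposite, with projectors denoted $e_{j,r}$;
\item $\sum_{j,r}i_T(e_{j,r})\le k_p$, and $p^{k_p}R$ lies in the $\cO_C$-span of the short words in the $e_{j,r}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{lem:generate}, we can choose $\tau_1,\dots,\tau_m\in\Gal_\Q$ and $G(\Qbar)$-conjugates $\nu_j$ of $\tau_j\chi$ whose projectors generate $R\otimes\Qbar$. Lengthen the list so that each element of $\Gal(F/\Q)$ occurs equally often among the $\tau_j|_F$. The same is then true of the $\tau_j\cc|_F$. Let $F_1$ be a number field over which all the $\nu_j$ are defined, and put
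\[
y_0=\bigl(W(\nu_j),W(\nu_j^*)\bigr)_{1\le j\le m},\qquad Y=G^{2m}\cdot y_0 .
\]
The stabilizer of $y_0$ is parabolic, so $Y$ is a closed $F_1$-subvariety of a product of flag varieties of $V$. Let $\cY$ be its closure in the corresponding product of flag schemes of $T\otimes\cO_{F_1}$. It is an integral projective $\cO_{F_1}$-scheme.

Consider the open subscheme of $\cY$ on which all $m$ pairs of flags are opposite. The projectors there are sections of $R\otimes\cO_\cY$. To see this, it suffices to check on $\Qbar$-points, because $R$ is a direct summand of $\End(T)$. At such a point the commutant of $G$ preserves all the flags, so it commutes with the projectors. As $G$ is reductive, the double centralizer theorem places the projectors in $R\otimes\Qbar$. Let $\cU$ be the smaller open subscheme on which their short words span $R\otimes\cO_\cY$. Its generic fiber $U$ contains $y_0$.

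For $y\in Y(\Qbar)$, the set of $g\in G^{2m}$ with $gy\in U$ is open and nonempty. It meets $\Delta^{2m}$ by Lemma \ref{lem:density}(1). Hence there is a finite set $\Sigma\subset\Delta^{2m}$ such that the translates $g^{-1}U$, for $g\in\Sigma$, cover $Y$. We claim that, for a sufficiently divisible integer $q$,
\begin{equation}\label{eq:cover}
\cY[1/q]=\bigcup_{g\in\Sigma}g^{-1}\cU[1/q],\qquad
\Sigma\subset\Gamma_p^{2m}\quad\text{for all }p\nmid q .
\end{equation}
Indeed, the elements of $\Sigma$ act on $\cY$ once finitely many primes are inverted. The complement of the union is then closed and misses the generic fiber, so it lies over finitely many primes. The second assertion follows from Lemma \ref{lem:density}(2).

Now fix $p$ and $\iota\in\Omega_p$, and view $\cO_C$ as an $\cO_{F_1}$-algebra through $\iota$. By Lemma \ref{lem:position},
\[
y=\bigl(W^{\iota\tau_j},W^{\iota\tau_j\cc}\bigr)_j\in G(C)^{2m}y_0\subset Y(C)=\cY(\cO_C).
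\]
For any $g\in\Gamma_p^{2m}$, equation \eqref{eq:equivariance} shows that $gy$ is the tuple of Hodge--Tate flags of embeddings $\iota_j,\iota'_j$ with the same restrictions to $F$ as $\iota\tau_j,\iota\tau_j\cc$. These embeddings satisfy (1).

If $p\nmid q$, then \eqref{eq:cover} provides such a $g$ with $gy\in\cU(\cO_C)$, because $\cO_C$ is local. This gives (2), and (3) with $k_p=0$. If $p\mid q$, the Zariski density of $\Gamma_p$ provides such a $g$ with $gy\in U(C)$. This gives (2), and (3) for some $k_p$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of \eqref{eq:main} and Theorem \ref{thmB}]
Fix $p$, and take the embeddings of Proposition \ref{prop:embeddings}. For a lattice $L$, put $f_p(L)=\val_pf(L)$ and $I=\sum_{j,r}i_L(e_{j,r})$. In a basis of $L$, the matrix entries of every short word in the $e_{j,r}$ have valuation at least $-n^2I$, by \eqref{eq:denominator}. Property (3) therefore gives $f_p(L)\le k_p+n^2I$. By \eqref{eq:opposite} and (3) again,
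\[
\sum_{j=1}^m\bigl(\beta_L(W^{\iota_j})+\beta_L(W^{\iota'_j})\bigr)\ \ge\ I-k_p\ \ge\ \frac{f_p(L)}{n^2}-2k_p .
\]
Apply this inequality to $\sigma L$, and average over $\sigma\in\Gal_F$. The right side is unchanged, by Lemma \ref{lem:density}(3). The left side becomes $2m\int_{\Omega_p}\beta_L(W^\iota)\,d\iota$, by \eqref{eq:betaequiv} and property (1). With $\kappa=1/(4mn^2)$, Proposition \ref{prop:HT} now gives
\begin{equation}\label{eq:almost}
\delta_p(L)\ge2\kappa f_p(L)-(c_p+k_p).
\end{equation}

For almost all $p$, the number $c_p+k_p$ is smaller than both $\kappa$ and $1/(2[F:\Q])$. We claim that $\delta_p(L)\ge\kappa f_p(L)$ at these primes. This is immediate from \eqref{eq:almost} if $f_p(L)\ge1$. If $f_p(L)=0$, then $R\otimes\Z_p$ stabilizes $L_p$, and hence so does $\Gal_F$. By \eqref{eq:integrality} and \eqref{eq:almost}, the number $2[F:\Q]\delta_p(L)$ is then an integer greater than $-1$, so $\delta_p(L)\ge0$.

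Put $c'_p=0$ at these primes and $c'_p=\lceil c_p+k_p\rceil$ at the others. This proves \eqref{eq:main}. Multiplying by $\log p$ and summing, we obtain from \eqref{eq:delta}
\[
h(M_L)\ge\kappa\log f(L)-c_0,\qquad c_0:=\sum_pc'_p\log p-h(M).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
By Theorem \ref{thmB}, there is a positive integer $q$ divisible by $f(L)$ for every $L$ with $h(M_L)<c$. Let $F'/F$ be the finite extension cut out by the action of $\Gal_F$ on $T/qT$. For $\sigma\in\Gal_{F'}$, Lemma \ref{lem:density}(3) gives
\[
\rho(\sigma)-1\in(R\otimes\hat\Z)\cap q\End(T\otimes\hat\Z)=qR\otimes\hat\Z .
\]
Since $qRL\subset L$, the group $\Gal_{F'}$ fixes every such $L$. Put $d=2[F':\Q]$. By \eqref{eq:integrality} and \eqref{eq:main}, all exponents in
\[
\exp\bigl(d\,(h(M_L)+c_0)\bigr)=\prod_pp^{\,d(\delta_p(L)+c'_p)}
\]
are nonnegative integers. This number is therefore a positive integer less than $\exp(d(c+c_0))$. Hence $h(M_L)$ takes only finitely many values.
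\end{proof}

\begin{thebibliography}{BMS}

\bibitem[BMS]{BMS} B.~Bhatt, M.~Morrow and P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES \textbf{128} (2018), 219--397.

\bibitem[Bla]{Bla} D.~Blasius, \emph{A $p$-adic property of Hodge classes on abelian varieties}, in Motives, Proc. Sympos. Pure Math. \textbf{55}, Part 2, Amer. Math. Soc., 1994, 293--308.

\bibitem[Bor]{Bor} A.~Borel, \emph{Linear algebraic groups}, 2nd ed., Grad. Texts in Math. \textbf{126}, Springer, 1991.

\bibitem[Del]{Del} P.~Deligne, \emph{Hodge cycles on abelian varieties}, in Hodge cycles, motives, and Shimura varieties, Lecture Notes in Math. \textbf{900}, Springer, 1982, 9--100.

\bibitem[Fal]{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. \textbf{73} (1983), 349--366.

\bibitem[Far]{Far} L.~Fargues, \emph{La filtration canonique des points de torsion des groupes $p$-divisibles}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) \textbf{44} (2011), 905--961.

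\bibitem[GL]{GL} H.~Gao and T.~Liu, \emph{Integral filtered Sen theory and applications}, arXiv:2411.11084.

\bibitem[Kat]{Kat} K.~Kato, \emph{Heights of motives}, Proc. Japan Acad. Ser. A \textbf{90} (2014), 49--53.

\bibitem[Kis]{Kis} M.~Kisin, \emph{Crystalline representations and $F$-crystals}, in Algebraic geometry and number theory, Progr. Math. \textbf{253}, Birkh\"auser, 2006, 459--496.

\bibitem[KM]{KM} M.~Kisin and L.~Mocz, work on the Northcott property of the Faltings height in an isogeny class, as cited and described in \cite{Lin}.

\bibitem[Kos]{Kos} T.~Koshikawa, \emph{On heights of motives with semistable reduction}, arXiv:1505.01873.

\bibitem[Lin]{Lin} A.~Lin, \emph{Finiteness of heights in isogeny classes of motives with semistable reduction}, arXiv:2510.10403.

\bibitem[Liu]{Liu} T.~Liu, \emph{Compatibility of Kisin modules for different uniformizers}, J. Reine Angew. Math. \textbf{740} (2018), 1--24. Numbering as in arXiv:1302.1888.

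\bibitem[Moc]{Moc} L.~Mocz, \emph{A new Northcott property for Faltings height}, arXiv:1709.06098.

\bibitem[NT]{NT} Y.~Nakkajima and Y.~Taguchi, \emph{A generalization of the Chowla--Selberg formula}, J. Reine Angew. Math. \textbf{419} (1991), 119--124.

\bibitem[PST]{PST} J.~Pila, A.~N.~Shankar and J.~Tsimerman, \emph{Canonical heights on Shimura varieties and the Andr\'e--Oort conjecture}, with an appendix by H.~Esnault and M.~Groechenig, arXiv:2109.08788.

\bibitem[RY]{RY} R.~Richard and A.~Yafaev, \emph{Height functions on Hecke orbits and the generalised Andr\'e--Pink--Zannier conjecture}, arXiv:2109.13718.

\bibitem[SU]{SU} L.~Szpiro and E.~Ullmo, \emph{Variation de la hauteur de Faltings dans une classe de $\Qbar$-isog\'enie de courbe elliptique}, Duke Math. J. \textbf{97} (1999), 81--97.

\end{thebibliography}

\end{document}
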